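# A superfluous point: a simpler proof that Kawamata–Viehweg vanishing fails on rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascini and Tanaka showed that Kawamata–Viehweg vanishing fails on a smooth rational surface over every field of positive characteristic. Their proof is a Riemann–Roch computation. We replace that computation by the fact that a nonzero polynomial of degree $d$ has at most $d$ linear factors. The argument gives their full theorem, including the lower bound for $h^1$, and produces explicit cohomology classes.

## 1. The theorem

Let $k$ be any field of characteristic $p>0$. Let $q$ be a power of $p$ with $\mathbb F_q\subset k$; the choice $q=p$ is always allowed. Let
$$f\colon X\to\mathbb P^2_k$$
be the blow-up of the set $Z=\mathbb P^2(\mathbb F_q)$. The points of $Z$ are $k$-rational, so $X$ is a smooth projective rational surface over $k$. We write

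- $H$ for the pull-back of a line;
- $E_Q$ for the exceptional curve over $Q\in Z$, and $E=\sum_{Q\in Z}E_Q$;
- $L$ for the sum of the strict transforms of the $\mathbb F_q$-lines, that is, the lines defined over $\mathbb F_q$.

**Theorem** (Cascini–Tanaka [CT18, Theorems 1.1 and 3.1]). *Put*
$$\Delta=\frac{q}{q+1}\,L,\qquad D=(q^2-2)H-(q-1)E .$$
*Then*

1. *$(X,\Delta)$ is klt;*
2. *$D-(K_X+\Delta)$ is nef and big;*
3. *$h^1(X,\mathcal O_X(D))\ge \frac12q(q-1)>0$.*

*In particular, over every field of positive characteristic there is a smooth projective rational surface that violates Kawamata–Viehweg vanishing.*

In [CT18] the divisor $D$ is written as $K_X+B$, with $B=(q^2+1)H-qE$.

### Previous work

The pair $(X,L)$ comes from Langer [La16, §8]. The divisors $\Delta$ and $D$ are those of [CT18]. Cascini and Tanaka prove (3) by computing
$$B^2=-q^3+q^2+1,\qquad B\cdot K_X=q^3-2q^2+q-3$$
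and substituting into the Riemann–Roch formula. The cubic terms cancel, and $\chi(\mathcal O_X(D))$ turns out to be negative. This is the simplest earlier proof I know of.

There are also counterexamples on klt del Pezzo surfaces in characteristics $2$ [CT19], $3$ [Be21] and $5$ [ABL22]. These use more elaborate constructions, and each treats a single characteristic. The appendix of [La19] discusses the relation between vanishing on blow-ups of $\mathbb P^2$ and singular plane curves.

### What is new

The contribution of this note is the proof of (3). The divisor $D$ imposes vanishing conditions at every point of $Z$. We observe that any one point $P$ is superfluous, because the conditions at the other points already force a form to be zero. Each of the $\frac12q(q-1)$ conditions at $P$ then gives a class in $H^1$.

This argument uses no Riemann–Roch theorem, no intersection numbers on $X$ and no duality. Nor does it compute an Euler characteristic by other means: the dimension of the space of forms of degree $q^2-2$ never enters.

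Parts (1) and (2) are immediate and are checked as in [CT18]. Section 2 is the entire proof. Section 3 contains two complements that the proof does not need.

## 2. The proof

There are $q^2+q+1$ lines defined over $\mathbb F_q$, and each contains $q+1$ points of $Z$. A point of $Z$ lies on $q+1$ of these lines and is missed by the other $q^2$. Recall also that the pull-back of a polynomial vanishes along $E_Q$ to order equal to its multiplicity at $Q$.

**(1)** Two distinct $\mathbb F_q$-lines meet transversally at a point of $Z$, so their strict transforms are disjoint. Thus $L$ is smooth. Since $0<\frac q{q+1}<1$, the pair $(X,\Delta)$ is klt.

**(2)** We have $K_X\sim-3H+E$ and $L\sim(q^2+q+1)H-(q+1)E$. Hence
$$D-K_X\sim H+q\,(qH-E),\qquad L\sim H+(q+1)(qH-E).$$
So $D-(K_X+\Delta)\sim_{\mathbb Q}\frac1{q+1}H$, which is nef and big.

**(3)** Fix $P\in Z$ and put $T=(q-1)E_P$. We claim that
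$$H^0(X,\mathcal O_X(D+T))=0. \tag{$*$}$$

A section is a form $F\in k[x,y,z]$ of degree $q^2-2$ with multiplicity at least $q-1$ at every point of $Z\setminus\{P\}$. On an $\mathbb F_q$-line missing $P$, it has at least $(q+1)(q-1)>q^2-2$ zeros counted with multiplicity, so the equation of that line divides $F$. There are $q^2>q^2-2$ such lines, so $F=0$. This proves $(*)$.

The line bundle $\mathcal O_X(D+T)$ is trivial near $E_P$, because there it is pulled back from $\mathbb P^2$. So there is an exact sequence
$$0\to\mathcal O_X(D)\to\mathcal O_X(D+T)\to\mathcal O_T\to0 .$$
By $(*)$, its connecting map is an injection
$$\delta\colon H^0(T,\mathcal O_T)\hookrightarrow H^1(X,\mathcal O_X(D)).$$
In particular $\delta(1)\neq0$, so vanishing fails.

For the bound, take affine coordinates $u,v$ centred at $P$. A nonzero polynomial in $u,v$ of degree less than $q-1$ vanishes along $E_P$ to order less than $q-1$, so it is nonzero on $T$. Hence the $\frac12q(q-1)$ classes
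$$\delta(u^iv^j),\qquad i,j\ge 0,\quad i+j\le q-2,$$
are linearly independent. $\qquad\blacksquare$

## 3. Two complements

### The classes form a basis

**Proposition A.** *We have $h^1(X,\mathcal O_X(D))=\binom q2$. Hence the classes $\delta(u^iv^j)$ with $i+j\le q-2$ are a basis of $H^1(X,\mathcal O_X(D))$.*

*Proof.* Consider the exact sequence
$$0\to\mathcal O_X(D)\to\mathcal O_X((q^2-2)H)\to\mathcal O_{(q-1)E}\to0 .$$
The first sheaf has no sections, by $(*)$. The second has the same cohomology as $\mathcal O_{\mathbb P^2}(q^2-2)$, so it has $h^0=\binom{q^2}2=(q^2+q)\binom q2$ and $h^1=0$.

Each $\mathcal O_{(q-1)E_Q}$ has a filtration with quotients $\mathcal O_{E_Q}(-jE_Q)\cong\mathcal O_{\mathbb P^1}(j)$ for $0\le j\le q-2$. These quotients have no $H^1$, so $h^0(\mathcal O_{(q-1)E_Q})=\binom q2$. Therefore
$$h^1(X,\mathcal O_X(D))=(q^2+q+1)\binom q2-(q^2+q)\binom q2=\binom q2.\qquad\blacksquare$$

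### A case that the Euler characteristic does not detect

To get $\delta(1)\ne0$, it is enough that every form satisfying the conditions away from $P$ vanishes at $P$. This allows a much smaller boundary.

**Proposition B.** *Put $\Delta'=\frac2{q+1}L$ and $D'=(2q-2)H-E$. Then $(X,\Delta')$ is klt, $D'-(K_X+\Delta')$ is nef and big, and $H^1(X,\mathcal O_X(D'))\ne0$.*

*Proof.* The pair is klt as in (1). Since $D'-K_X\sim H+2(qH-E)$, the formula for $L$ in (2) gives $D'-(K_X+\Delta')\sim_{\mathbb Q}\frac{q-1}{q+1}H$.

Let $F$ be a form of degree $2q-2$ vanishing on $Z\setminus\{P\}$, and let $w_P\in\mathbb F_q^3$ represent $P$. Every monomial of $F$ has some exponent $a$ with $0\le a<q-1$. For such $a$ we have $\sum_{t\in\mathbb F_q}t^a=0$, where $t^0=1$. Hence
$$0=\sum_{w\in\mathbb F_q^3}F(w)=\sum_{\lambda\in\mathbb F_q^\times}\lambda^{2q-2}F(w_P)=-F(w_P).$$
So $F$ vanishes at $P$. In the exact sequence
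$$0\to\mathcal O_X(D')\to\mathcal O_X(D'+E_P)\to\mathcal O_{E_P}\to0,$$
the section $1$ of $\mathcal O_{E_P}$ therefore does not lift. It gives a nonzero class in $H^1(X,\mathcal O_X(D'))$. $\qquad\blacksquare$

Here $\chi(\mathcal O_X(D'))=\binom{2q}2-(q^2+q+1)=q^2-2q-1$, which is positive for $q\ge3$. Over a fixed algebraically closed field, the coefficient $\frac2{q+1}$ can be made arbitrarily small.

I claim no priority for the dependence of the points of $Z$ in degree $2q-2$. The summation above is the classical Chevalley–Warning argument, and the relation is familiar from projective Reed–Muller codes [Sø91]. The dependence also follows from the resolution of the ideal of $Z$ in [La19, §3].
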